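# Torus partition function of the six-vertex model from a twist expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit formula for the partition function of the six-vertex model on an $M\times N$ torus, with $M\le N$. It is a sum over $2^M$ spin configurations, each term being generated by a short recursion in the boundary twist. The formula yields the exact partition function, for arbitrary Boltzmann weights, in time $2^M$ times a polynomial and in polynomial memory. Transfer matrix and companion matrix methods scale as $4^M$. We then study the zeros in the spectral parameter $z$ at the isotropic point. For every even width we prove that no limiting curve enters the strip $|\mathrm{Im}\,z|<1/2$. When $M,N\to\infty$ with $MN$ even, we prove that the zeros condense on the two edges of this strip, with an explicit density.

## 1 Introduction

The six-vertex model is solvable, but its partition function on a finite torus is hard to obtain exactly. The transfer matrix of width $M$ has $2^M$ eigenvalues, and all of them contribute. Propagating every basis vector through the lattice takes about $4^M$ operations, up to polynomial factors.

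Jacobsen, Jiang and Zhang [1] approached this problem through Gröbner bases and companion matrices of the Bethe equations. At the isotropic point they found closed forms for $M\le6$ and exact results up to $M=14$. They also traced numerically the curves on which the zeros accumulate as $N\to\infty$. The method has since been extended to the cylinder [2] and to loop and Potts models [3], and $Q$-systems have been used for the torus at roots of unity [4]. Symmetries reduce the dimension of the companion matrices only by a power of $M$, so the largest one still has $4^M/M^{O(1)}$ entries. A polynomial-time randomized approximation is known for a range of positive weights [5], but it does not give exact values.

We take a different route. After a twist $w$ and column inhomogeneities are introduced, each eigenvalue becomes a power series in $w$ that can be computed on its own. These series need not converge at the periodic point $w=1$. However, the partition function is a polynomial of degree $N$ in $w$, so finitely many terms determine it.

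Our main results are the following.

1. We obtain a formula for the torus partition function of any size (Theorem 1). It requires neither Bethe roots nor Gröbner bases.
2. The formula gives the whole partition function, as a polynomial in the three weights, in $2^{\min(M,N)}(MN)^{O(1)}$ bit operations and $(MN)^{O(1)}$ bits of memory (Theorem 2). To our knowledge, this is the first exact method whose guaranteed exponential cost is below $4^{\min(M,N)}$.
3. For every even $M$, one eigenvalue strictly dominates in the strip $|\mathrm{Im}\,z|<1/2$ (Theorem 3). This explains the corridor seen in [1] for $M=4,6,8$.
4. We determine the distribution of zeros in the full thermodynamic limit, for $MN$ even and any aspect ratio, with error $O(1/M+1/N)$ (Theorem 4). In particular the limits $N\to\infty$ and $M\to\infty$ commute for this distribution, which was left as an assumption in [1].

Several ingredients are classical. The quadratic relations for the eigenvalues come from fusion and separation of variables [6, 7]. Labelling states by a degenerate limit of the twist goes back to [8]. Our recursion is a discrete relative of Takahashi's integral equation [9], which describes a single eigenvalue. In section 5 we use reflection positivity in the matrix form of [10], together with a deformation borrowed from the quantum transfer matrix. Zero-free strips are a familiar input of that method [9], and a strip formula also enters the recent derivation of the thermodynamic Bethe ansatz in [11]. What we need beyond this is a comparison with all other eigenvalues at complex $z$.

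Section 2 sets up the model. Section 3 derives the formula, and section 4 gives examples and the cost. The zeros are treated in section 5, and open problems in section 6. Two technical computations are placed in the appendices.

## 2 The six-vertex model on the torus

**Partition function.** With $M$ columns, $N$ rows and the usual weights $a,b,c$ [12], we write
$$
Z_{M,N}(a,b,c)=\sum_{m+n+k=MN}f_{m,n,k}\,a^mb^nc^k .\tag{2.1}
$$
The two kinds of $c$-vertices alternate along each periodic row, so they occur equally often and $k$ is even. A quarter turn of the lattice gives $Z_{N,M}(a,b,c)=Z_{M,N}(b,a,c)$. At the isotropic point
$$
a=z+\tfrac i2,\qquad b=z-\tfrac i2,\qquad c=i,
$$
we write $Z_{M,N}(z)$. The quarter turn then reads $Z_{N,M}(z)=(-1)^{MN}Z_{M,N}(-z)$.

**Transfer matrix.** To treat all anisotropies together, fix $q\ne0$ and put
$$
a(x,y)=qx-q^{-1}y+i,\qquad b(x,y)=x-y,\qquad c(x)=(q-q^{-1})x+i,
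$$
$$
R(x,y)=\begin{pmatrix}a(x,y)&0&0&0\\0&b(x,y)&c(x)&0\\0&c(y)&b(x,y)&0\\0&0&0&a(x,y)\end{pmatrix}.
$$
The basis is $\uparrow\uparrow,\uparrow\downarrow,\downarrow\uparrow,\downarrow\downarrow$, with the auxiliary space first. The twisted inhomogeneous transfer matrix is
$$
T(x;w)=\mathrm{Tr}_0\big[G_0\,R_{01}(x,y_1)\cdots R_{0M}(x,y_M)\big],\qquad G=\mathrm{diag}(1,w).
$$
For $q\neq\pm1$, shifting $x$ and $y$ by $i/(q-q^{-1})$ turns $R$ into the standard trigonometric solution of the Yang–Baxter equation. Hence the $T(x;w)$ commute for different $x$, and by continuity they also commute at $q=1$. They conserve the number $K$ of down spins.

When all $y_j=0$,
$$
\mathrm{Tr}\,T(x;1)^N=Z_{M,N}(a,b,c),\qquad a=qx+i,\quad b=x,\quad c^2=i\,c(x).\tag{2.2}
$$
These weights have $\Delta=(a^2+b^2-c^2)/2ab=(q+q^{-1})/2$. The isotropic point is $q=1$, $x=z-i/2$.

The coefficient of $x$ in $R$ is triangular in the auxiliary space. In the sector $K$ we therefore have
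$$
T(x;w)=\lambda(w)\,x^M+O(x^{M-1}),\qquad \lambda(w)=q^{M-K}+wq^K.\tag{2.3}
$$

**Fusion.** Put $\hat y=(q^{-1}y-i)/q$, so that $a(x,y)=q(x-\hat y)$. For $j=1,\dots,M$,
$$
T(y_j;w)\,T(\hat y_j;w)=w\,\delta_j,\qquad \delta_j=\prod_{m=1}^M a(y_j,y_m)\,b(\hat y_j,y_m).\tag{2.4}
$$

At $q=w=1$ we use the variable $z$ and write $\theta_j$ for $y_j$. Let $\mathbf S$ be the Hermitian generators of spin $s\in\{\frac12,1\}$, let $\boldsymbol\sigma_n$ be the Pauli matrices at site $n$, and set
$$
T^{(s)}(z)=\mathrm{Tr}_0\,L_1(z)\cdots L_M(z),\qquad L_n(z)=z-\theta_n+i\,\mathbf S_0\cdot\boldsymbol\sigma_n .
$$
Then $T^{(1/2)}=T$. With $\phi(z)=\prod_n(z-\theta_n)$, we have
$$
T(z+\tfrac i2)\,T(z-\tfrac i2)=\phi(z+i)\phi(z-i)+\phi(z)\,T^{(1)}(z).\tag{2.5}
$$
Both identities are known [6, 7]. Appendix A proves them in our conventions.

## 3 Twist expansion of the partition function

In this section $q>0$, and $y_1,\dots,y_M$ are distinct real numbers. Since $\mathrm{Im}\,\hat y_j=-1/q$, the $2M$ points $y_j,\hat y_j$ are distinct. We call them nodes.

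**Zero twist.** Let $\epsilon\in\{\uparrow,\downarrow\}^M$ be a spin configuration with $K$ down spins. Define
$$
(\xi_j,\xi_j')=\begin{cases}(\hat y_j,\,y_j)&\epsilon_j=\uparrow,\\ (y_j,\,\hat y_j)&\epsilon_j=\downarrow,\end{cases}\qquad\quad p_\epsilon(x)=\prod_{j=1}^M(x-\xi_j).
$$
At $w=0$ the auxiliary spin is up at both ends of the row. The first site at which a spin changes must therefore change from $\uparrow$ to $\downarrow$. So $T(x;0)$ is triangular in the lexicographic order. Its diagonal entries are
$$
\prod_{\epsilon_j=\uparrow}a(x,y_j)\prod_{\epsilon_j=\downarrow}b(x,y_j)=q^{M-K}p_\epsilon(x),
$$
and these $2^M$ polynomials are distinct.

**Recursion.** For each $\epsilon$, set
$$
g_j=\frac{\delta_j}{p_\epsilon'(\xi_j)\,p_\epsilon(\xi_j')}.
$$
Define formal series $r_j(w)=\sum_{n\ge1}r_{j,n}w^n$ by
$$
r_j(w)\Big[\lambda(w)+\sum_{k=1}^M\frac{r_k(w)}{\xi'_j-\xi_k}\Big]=w\,g_j,\qquad j=1,\dots,M.\tag{3.1}
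$$
This system has exactly one solution without constant term. Indeed, comparing powers of $w$ gives $r_{j,1}=q^{K-M}g_j$ and, for $n\ge2$,
$$
r_{j,n}=-q^{2K-M}r_{j,n-1}-q^{K-M}\sum_{l=1}^{n-1}r_{j,n-l}\sum_{k=1}^M\frac{r_{k,l}}{\xi_j'-\xi_k}.\tag{3.2}
$$
Finally, put
$$
t_\epsilon(x;w)=p_\epsilon(x)\Big[\lambda(w)+\sum_{j=1}^M\frac{r_j(w)}{x-\xi_j}\Big].\tag{3.3}
$$

**Theorem 1.** *For all $M,N\ge1$ and the weights (2.2),*
$$
Z_{M,N}=\sum_{\nu=1}^{MN+1}(-1)^{\nu-1}\binom{MN+1}{\nu}\sum_{\epsilon\in\{\uparrow,\downarrow\}^M}\ \sum_{n=0}^N\,[w^n]\;t_\epsilon(x;w)^N\Big|_{y_j=\nu j},\tag{3.4}
$$
*where $[w^n]$ denotes the coefficient of $w^n$.*

*Proof.* Choose $x_0$ at which the diagonal entries of $T(x_0;0)$ are distinct. For small $|w|$, the matrix $T(x_0;w)$ has simple spectrum and an eigenbasis $v_\epsilon(w)$ analytic in $w$.

By commutativity, each $v_\epsilon(w)$ has a definite $K$ and is an eigenvector of every $T(x;w)$. Call the eigenvalue $\tau_\epsilon(x;w)$. It is polynomial in $x$ and analytic in $w$. The matrices $T(x;0)$ are simultaneously triangular, so the labels can be chosen such that $v_\epsilon$ lies in the sector of $\epsilon$ and $\tau_\epsilon(x;0)=q^{M-K}p_\epsilon(x)$.

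By (2.3) and Lagrange interpolation at $\xi_1,\dots,\xi_M$, the polynomial $\tau_\epsilon$ has the form (3.3), with
$$
r_j(w)=\tau_\epsilon(\xi_j;w)/p'_\epsilon(\xi_j).
$$
These functions vanish at $w=0$. Relation (2.4) says that $\tau_\epsilon(\xi_j;w)\,\tau_\epsilon(\xi_j';w)=w\delta_j$, which is exactly (3.1). By uniqueness, $t_\epsilon$ is the Taylor series of $\tau_\epsilon$. Hence, as power series in $w$,
$$
\mathrm{Tr}\;T(x_1;w)\cdots T(x_N;w)=\sum_\epsilon\prod_{n=1}^Nt_\epsilon(x_n;w).\tag{3.5}
$$
The left side is a polynomial in $w$ of degree at most $N$. Its value at $w=1$ is thus the sum of the coefficients of $w^0,\dots,w^N$ on the right.

Now set $x_n=x$ and $y_j=\nu j$. The trace at $w=1$ is a polynomial in $\nu$ of degree at most $MN$, and it equals $Z_{M,N}$ at $\nu=0$. Its finite difference of order $MN+1$ vanishes, which gives (3.4). ∎

**Spin and momentum sectors.** The proof of (3.5) applies to each $K$ separately. In the homogeneous model, $T(0;1)=i^MU$, where $U$ is the shift operator. Adding $k<M$ rows with $x_n=0$ therefore gives the trace of $U^kT^N$ in the sector $K$. A discrete Fourier transform in $k$ resolves the momentum, so the decomposition used in [1] is available here too.

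## 4 Explicit results

### 4.1 The isotropic point

Write $\epsilon_j=+1$ for $\uparrow$ and $\epsilon_j=-1$ for $\downarrow$. In the variable $z$, the data of the recursion are
$$
\lambda=1+w,\qquad \xi_j=\theta_j-\tfrac i2\epsilon_j,\qquad \xi'_j=\theta_j+\tfrac i2\epsilon_j,\qquad g_j=\frac{\prod_m(\theta_j-\theta_m-i\epsilon_m)}{\prod_{m\ne j}(\theta_j-\theta_m)} .
$$

**$M=1$.** Here (3.1) is solved by $r_1=-i\epsilon_1w$. For $\theta_1=0$ we get
$$
t_\epsilon=\big(z+\tfrac i2\epsilon_1\big)+w\big(z-\tfrac i2\epsilon_1\big),\qquad Z_{1,N}=2(2z)^N .
$$

**$M=2$.** Take $\theta_1=-\theta_2=d/2$ and $\epsilon=(+,-)$. Then $g_1=-g_2=(d+i)/(id)$, and the recursion gives
$$
t_\epsilon=(1+w)\,p_\epsilon(z)-i(d+d^{-1})\,w+O(w^2).
$$
This agrees with direct diagonalization of the block $K=1$, whose eigenvalues are
$$
(1+w)\Big(z^2-\frac{d^2-1}4\Big)\pm\frac{id}2\sqrt{(1-w)^2-\frac{4w}{d^2}} .
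$$
Each eigenvalue has a branch point in $0<w<1$, and its Taylor coefficients have poles at $d=0$. Both singularities cancel in the sum of $N$-th powers. Adding the sectors $K=0,2$ and setting $w=1$, $d=0$, we recover the result of [1],
$$
Z_{2,N}=3\big(2z^2-\tfrac12\big)^N+\big(2z^2+\tfrac32\big)^N .
$$

### 4.2 Cost for general $M$ and $N$

**Theorem 2.** *Let $M\le N$. One evaluation of (3.4) takes $O(2^MM^2N^3)$ arithmetic operations. All the integers $f_{m,n,k}$ in (2.1) can be computed deterministically with $2^M(MN)^{O(1)}$ bit operations and $(MN)^{O(1)}$ bits of memory.*

*Proof.* Fix $\nu$ and $\epsilon$. The $g_j$ cost $O(M^2)$ operations. Running (3.2) to order $N$ costs $O(M^2N)$ for the sums over $k$ and $O(MN^2)$ for the sums over $l$. After removing a leading power of $w$ if necessary, the series $P=t_\epsilon^N$ follows from $t_\epsilon\,\partial_wP=NP\,\partial_wt_\epsilon$ in $O(N^2)$ operations. There are $2^M(MN+1)$ pairs $(\nu,\epsilon)$, which gives the first claim. The pairs are treated one after another, and only a running sum is kept.

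The quantity (2.2) is a polynomial in $x$ of degree at most $MN$. It is also a Laurent polynomial in $q$ with exponents in $[-MN,MN]$. It is therefore fixed by its values at $x=0,\dots,MN$ and $q=1,\dots,2MN+1$. At these points all numbers in the computation are Gaussian rationals of polynomial bit length, as shown in appendix B.

These values determine the $f_{m,n,k}$. Indeed, $a/b=q+i/x$ and $\Delta=(q+q^{-1})/2$ take independent generic values, and together they fix $c^2/b^2$. So no nonzero homogeneous polynomial even in $c$ vanishes on the family (2.2). The $f_{m,n,k}$ are thus the unique solution of a linear system of polynomial size, which exact Gaussian elimination solves in polynomial time. ∎

Since the output is the polynomial (2.1), roots of unity need no separate treatment. For comparison, evaluating the trace by sparse propagation in each spin sector takes of order $MN\binom{2M}{M}$ operations.

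## 5 Zeros of partition functions

We now work at the isotropic point with $w=1$, and write $T_M(z)$ for the homogeneous transfer matrix. From here on, $x$ denotes a real number. Let $\mathcal S=\{|\mathrm{Im}\,z|<1/2\}$.

The adjoint of each auxiliary-space entry of $L_n(z)=z+\frac i2\boldsymbol\sigma_0\cdot\boldsymbol\sigma_n$ is the corresponding entry of $\sigma_0^yL_n(\bar z)\sigma_0^y$. Hence $T_M(z)^\dagger=T_M(\bar z)$. The commuting matrices $T_M(z)$ thus have a common orthonormal eigenbasis. Their eigenvalues are real polynomials $t(z)=2z^M+\cdots$.

We shall use the function
$$
\kappa(z)=2\,\frac{\Gamma(\frac54+\frac{iz}2)\,\Gamma(\frac54-\frac{iz}2)}{\Gamma(\frac34+\frac{iz}2)\,\Gamma(\frac34-\frac{iz}2)} .
$$
It is even, holomorphic and nonzero for $|\mathrm{Im}\,z|<3/2$, and positive on the real axis. In $\overline{\mathcal S}$ it satisfies $|\kappa(z)|\sim|z|$ at infinity. The recurrence of $\Gamma$ gives $\kappa(z+\frac i2)\kappa(z-\frac i2)=z^2+1$, so
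$$
|\kappa(x\pm\tfrac i2)|^2=x^2+1.\tag{5.1}
$$

### 5.1 Limiting curves for even $M$

As $N\to\infty$ at fixed $M$, the zeros accumulate where distinct eigenvalues share the largest modulus [13]. These are the limiting curves.

**Theorem 3.** *Let $M$ be even. Then $T_M(z)$ has an eigenvalue $\Lambda(z)$ of multiplicity one such that $|\Lambda|\ge|\kappa|^M$ on $\overline{\mathcal S}$, and such that every other eigenvalue satisfies*
$$
|t(z)|<|\Lambda(z)|\qquad\text{for all }z\in\mathcal S .
$$
*In particular, no limiting curve meets $\mathcal S$.*

The strip cannot be widened, because all eigenvalues have modulus one at $z=\pm i/2$.

*Proof.* Put $m=M/2$. We deform the chain by taking $\theta_n=-i\eta$ for $n\le m$ and $\theta_n=i\eta$ for $n>m$, where $0\le\eta\le\frac12$. Then $\phi(z)=(z^2+\eta^2)^m$.

**Reflection positivity.** Identify site $M+1-n$ with the dual of site $n$ by means of $\sigma^y$. A state becomes a matrix $X$ acting on $(\mathbb C^2)^{\otimes m}$. The operator $\boldsymbol\sigma_n$ acts as $X\mapsto\boldsymbol\sigma_nX$, and $\boldsymbol\sigma_{M+1-n}$ acts as $X\mapsto-X\boldsymbol\sigma_n$.

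For real $x$, the entries of $L_{M+1-n}(x)$ then act by right multiplication with the entries of $L_n(x)^\dagger$. With $W=L_1\cdots L_m$, this gives, for both $s=\frac12$ and $s=1$,
$$
T^{(s)}(x)X=\sum_{\alpha,\beta}W_{\alpha\beta}(x)\,X\,W_{\alpha\beta}(x)^\dagger .\tag{5.2}
$$
So these maps preserve the cone of positive semidefinite matrices.

**A positive eigenvector.** A linear map preserving a closed pointed nonzero cone has an eigenvector in that cone, by the Perron–Frobenius theorem. The intersection of the cone with the corresponding eigenspace is preserved by any commuting map that preserves the cone. Repeating this argument for $M+1$ real values of $x$, we find a nonzero $X\ge0$ with
$$
T(z)X=\Lambda_\eta(z)X\qquad\text{for all }z.
$$
The polynomial $\Lambda_\eta$ is real. By (2.5), $X$ is also an eigenvector of $T^{(1)}(z)$, with some eigenvalue $\Lambda^{(1)}_\eta(z)$.

Any such $X$ is positive definite. To see this, take $s=\frac12$. By (5.2), $W_{\alpha\beta}XW_{\alpha\beta}^\dagger\le\Lambda_\eta X$, so the range of $X$ is invariant under all $W_{\alpha\beta}(x)$. By polynomiality it is invariant under all $W_{\alpha\beta}(z)$. At $z=i/2-i\eta$ we have
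$$
W=i^mP_{01}\cdots P_{0m}=i^m\,V P_{01},
$$
where $P$ is the transposition and $V$ is a cyclic shift of the $m$ sites. The entries of this operator generate $V$ and all operators at site 1. They therefore generate the full matrix algebra, and $X$ has full range.

Every Hermitian $Y$ satisfies $-CX\le Y\le CX$ for some $C$. Iterating (5.2) on these inequalities shows that $\Lambda_\eta(x)$ and $\Lambda_\eta^{(1)}(x)$ are the spectral radii of $T(x)$ and $T^{(1)}(x)$. In particular, both are nonnegative.

The common eigenspace of $\Lambda_\eta$ is closed under $Y\mapsto Y^\dagger$. If it contained a Hermitian $Y$ not proportional to $X$, some combination $X-CY$ would be nonzero, positive semidefinite and singular. We have just excluded this, so the eigenspace is one-dimensional.

**Absence of zeros.** The spectral radius is continuous in $\eta$ for each real $x$. Hence the coefficients of $\Lambda_\eta=2z^M+\cdots$, and with them its zeros, are continuous in $\eta$. From (2.5),
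$$
|\Lambda_\eta(x\pm\tfrac i2)|^2=|\phi(x+i)|^2+\phi(x)\,\Lambda_\eta^{(1)}(x)\ \ge\ |\phi(x+i)|^2>0.\tag{5.3}
$$
So no zero ever touches the boundary of $\mathcal S$.

At $\eta=\frac12$ and $s=\frac12$, we have $L_n(x)=x+iP_{0n}$ for $n\le m$, so $WW^\dagger=(x^2+1)^m$. The identity matrix is then an eigenvector of (5.2), and
$$
\Lambda_{1/2}(z)=2(z^2+1)^m .
$$
Its zeros lie outside $\overline{\mathcal S}$. The same is therefore true for $\Lambda:=\Lambda_0$.

**Dominance.** Set $\eta=0$. Let $t$ be any eigenvalue, and let $t^{(1)}$ be the corresponding eigenvalue of $T^{(1)}$. Since $M$ is even and $|t^{(1)}(x)|\le\Lambda_0^{(1)}(x)$, equation (2.5) gives
$$
|t(x\pm\tfrac i2)|^2=(x^2+1)^M+x^Mt^{(1)}(x)\le|\Lambda(x\pm\tfrac i2)|^2 .
$$
The ratio $t/\Lambda$ is holomorphic on $\overline{\mathcal S}$ and tends to 1 at infinity. By the maximum principle, either $t\equiv\Lambda$ or $|t/\Lambda|<1$ throughout $\mathcal S$.

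Finally, $\kappa^M/\Lambda$ is bounded and holomorphic on the strip. By (5.1) and (5.3) its modulus is at most 1 on the boundary, and hence also inside. ∎

**Finite tori.** Let $M$ and $N$ both be even. The function $Z_{M,N}/(2^M\Lambda^N)$ is bounded by 1 on $\mathcal S$, and it is at least $2^{-M}$ at $z=0$. The map $\tanh(\pi z/2)$ sends $\mathcal S$ onto the unit disc. Jensen's formula and the quarter turn then give
$$
\sum_{\zeta\in\mathcal S:\ Z_{M,N}(\zeta)=0}\log\Big|\coth\frac{\pi\zeta}2\Big|\ \le\ \min(M,N)\log2 .
$$
A compact subset of the strip thus contains only $O(\min(M,N))$ of the $MN$ zeros.

### 5.2 The full thermodynamic limit

Define
$$
F(z)=\begin{cases}\log|z+\frac i2|,&\mathrm{Im}\,z\ge\frac12,\\[2pt] \log|\kappa(z)|,&|\mathrm{Im}\,z|\le\frac12,\\[2pt] \log|z-\frac i2|,&\mathrm{Im}\,z\le-\frac12 .\end{cases}
$$
This function is continuous by (5.1). On the imaginary axis it is the classical free energy of the corresponding positive weights [12, 14]. Let $\mu$ be the measure which has, on each of the lines $z=x\pm i/2$, the density
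$$
\varrho(x)=\frac1\pi\int_0^\infty\frac{\cos kx}{1+e^{k}}\,dk .\tag{5.4}
$$
The function $1/(1+e^k)$ is strictly convex for $k>0$, so two integrations by parts show that $\varrho>0$. Fourier inversion gives $\int\varrho\,dx=\frac12$. Thus $\mu$ is a probability measure.

**Theorem 4.** *Let $MN$ be even. For every bounded measurable set $B\subset\mathbb C$,*
$$
\int_B\Big|\frac{\log|Z_{M,N}(z)|}{MN}-F(z)\Big|\,d^2z\le C_B\Big(\frac1M+\frac1N\Big).\tag{5.5}
$$
*For every compactly supported $C^2$ function $\chi$, the zeros, counted with multiplicity, satisfy*
$$
\Big|\frac1{MN}\sum_{Z_{M,N}(\zeta)=0}\chi(\zeta)-\int\chi\,d\mu\Big|\le C_\chi\Big(\frac1M+\frac1N\Big).\tag{5.6}
$$
*The constants do not depend on $M$ or $N$.*

*Proof.* We bound $Z_{M,N}$ from above everywhere, and from below at one point of each of the three regions.

**Upper bound.** The operator $L_n(z)$ is normal, with eigenvalues $z+i/2$ and $z-3i/2$. For $\mathrm{Im}\,z\ge1/2$ its norm is $|z+i/2|$. The partial trace at most doubles the norm, so in this region
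$$
\|T_M(z)\|\le2e^{MF(z)}.\tag{5.7}
$$
Taking adjoints gives (5.7) for $\mathrm{Im}\,z\le-1/2$. Inside the strip it follows from the maximum principle, applied to each bounded function $t/\kappa^M$. Therefore
$$
|Z_{M,N}|\le2^{M+N}e^{MNF}\qquad\text{on }\mathbb C .
$$

**Lower bound outside the strip.** At $z=i$ the weights are $i$ times the positive numbers $\frac32,\frac12,1$. Keeping only the configuration with all spins up gives $|Z_{M,N}(i)|\ge(3/2)^{MN}=e^{MNF(i)}$. The point $z=-i$ follows by conjugation.

**Lower bound inside the strip.** We claim that for every $M$,
$$
\|T_M(1)\|\ge\kappa(1)^M/23 .\tag{5.8}
$$
For even $M$ this follows from Theorem 3. For odd $M$, write
$$
L_1(1)\cdots L_{M-1}(1)=A_0+\sum_{k=1}^3\sigma_0^kA_k,
$$
where the $A$'s act on the first $M-1$ sites. Then
$$
T_M(1)=2A_0+i\sum_{k=1}^3A_k\sigma^k_M .
$$
Normalized partial traces over site $M$ show that $2\|A_0\|$ and each $\|A_k\|$ are at most $\|T_M(1)\|$. Since $\|L_n(1)\|^2=13/4$, we obtain
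$$
\kappa(1)^{M+1}\le\|T_{M+1}(1)\|\le2\cdot\tfrac{13}4\cdot\tfrac72\,\|T_M(1)\| .
$$
The maximum principle for $1/\kappa$ gives $\kappa(1)\ge1$, and (5.8) follows.

If $N$ is even, all terms of $Z_{M,N}(1)=\sum t(1)^N$ are nonnegative. Hence $Z_{M,N}(1)\ge23^{-N}e^{MNF(1)}$. If $N$ is odd, then $M$ is even, and the quarter turn gives the analogous bound at $z=-1$.

**From one point to the whole region.** Let $\Omega$ be the strip or one of the two open half-planes. On $\Omega$ we have $F=\log|k|$, where $k$ is $\kappa$ or $z\pm i/2$. The function
$$
h=\frac{Z_{M,N}}{2^{M+N}\,k^{MN}}
$$
is holomorphic on $\Omega$, with $|h|\le1$. At the point $z_0\in\Omega$ found above, $|h(z_0)|\ge46^{-(M+N)}$.

Let $\omega$ map $\Omega$ conformally onto the unit disc, with $\omega(z_0)=0$. The sub-mean inequality for $\log|h\circ\omega^{-1}|$ gives
$$
\int_\Omega\big|\log|h|\big|\;|\omega'|^2\,d^2z\le\pi(M+N)\log46 .
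$$
We may take $\omega$ to be a Möbius map or $\tanh(\pi(z-z_0)/2)$. In both cases $|\omega'|$ is bounded below on bounded subsets of $\Omega$, up to the boundary. Summing over the three regions proves (5.5).

**The density.** The zero counting measure is $\frac1{2\pi}\nabla^2\log|Z_{M,N}|$. So (5.6) follows from (5.5) once we show that $\frac1{2\pi}\nabla^2F=\mu$.

The function $F$ is continuous, and harmonic away from the two lines. Its Laplacian is therefore the jump of its normal derivative. Just above $z=x+i/2$, the derivative with respect to $\mathrm{Im}\,z$ is $1/(1+x^2)$. Just below, it is
$$
\mathrm{Re}\,\frac{i\kappa'}{\kappa}\big(x+\tfrac i2\big)=\frac1{1+x^2}-\mathrm{Re}\Big[\psi\big(1+\tfrac{ix}2\big)-\psi\big(\tfrac12+\tfrac{ix}2\big)\Big],
$$
where $\psi=\Gamma'/\Gamma$. The integral representation of $\psi$ shows that the bracket equals $2\int_0^\infty e^{-ikx}(1+e^k)^{-1}dk$. The jump is thus $2\pi\varrho(x)$. The lower line follows by symmetry. ∎

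**Consequences for the limiting curves.** Fix $M$, of either parity, and let $N\to\infty$ through even values. Any limit $\mu_M$ of the normalized zero distributions satisfies
$$
\Big|\int\chi\,d\mu_M-\int\chi\,d\mu\Big|\le \frac{C_\chi}M .
$$
The iterated limit therefore agrees with the limit at any fixed aspect ratio. The parts of the curves lying in a compact set away from the two lines carry only a fraction $O(1/M)$ of the zeros.

For odd $M$, it was conjectured in [1] that the region enclosed by the curves near the origin tends to a rectangle with a vertical side at $\mathrm{Re}\,z=2$. By Theorem 4, such a side cannot be a phase boundary. It carries no zero density in the limit, and the free energy is harmonic across it.

## 6 Conclusions and discussions

Expanding in the twist allows the $2^M$ eigenvalues to be handled separately and exactly. This lowers the exponential cost of the torus partition function from $4^M$ to $2^M$, makes the memory polynomial, and covers all Boltzmann weights. At the isotropic point, the zeros condense on the two lines $\mathrm{Im}\,z=\pm1/2$ with density (5.4).

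Several questions remain open.

- The cost estimates are proved bounds, and the algorithm has not been implemented. For small $M$ and very large $N$, precomputed companion matrices may still be faster. We do not know whether the factor $2^M$ can be reduced.
- Theorem 4 excludes tori with both sides odd. The upper bound holds for them, but cancellations in $\sum t^N$ obstruct our lower bound in the strip.
- For odd $M$ we control the weight of the limiting curves, but not their position. Whether a side of vanishing weight persists near $\mathrm{Re}\,z=2$ is not decided here.
- It would be interesting to extend section 5 to $\Delta\ne1$, where the first half of this paper already applies.

## A Fusion identities

As a matrix in the auxiliary space, $R(x,y)$ has entries
$$
R=\begin{pmatrix}\mathsf A&\mathsf B\\ \mathsf C&\mathsf D\end{pmatrix},\qquad \mathsf A=\mathrm{diag}(a,b),\quad \mathsf B=c(x)\sigma^-,\quad \mathsf C=c(y)\sigma^+,\quad \mathsf D=\mathrm{diag}(b,a).
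$$
A hat on an entry or a weight means that $x$ is replaced by $\hat x$. The definitions give
$$
\hat a=b/q,\qquad c(\hat x)=c(x)/q^2,\qquad a\hat b=\big(b^2-c(x)c(y)\big)/q .
$$
From these we obtain
$$
\mathsf A\hat{\mathsf B}-q^{-1}\mathsf B\hat{\mathsf A}=0,\qquad \mathsf C\hat{\mathsf D}-q^{-1}\mathsf D\hat{\mathsf C}=0,
$$
$$
\mathsf A\hat{\mathsf D}-q^{-1}\mathsf B\hat{\mathsf C}=a\hat b,\qquad \mathsf C\hat{\mathsf B}-q^{-1}\mathsf D\hat{\mathsf A}=-q^{-1}a\hat b .
$$
Introduce a second auxiliary space $0'$, and put
$$
\mathcal F_n=R_{0n}(x,y_n)R_{0'n}(\hat x,y_n),\qquad e=|\!\uparrow\downarrow\rangle_{00'}-q^{-1}|\!\downarrow\uparrow\rangle_{00'} .
$$
The four relations say that $\mathcal F_n$ acts on $e\otimes\mathbb C^2$ as the scalar $a(x,y_n)\,b(\hat x,y_n)$. Also $G_0G_{0'}e=we$. Hence
$$
T(x;w)T(\hat x;w)=\mathrm{Tr}_{00'}\,G_0G_{0'}\mathcal F_1\cdots\mathcal F_M
$$
equals $w\prod_na(x,y_n)b(\hat x,y_n)$ plus a trace over the quotient of the auxiliary space by $e$.

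Take $x=y_j$. Then $R_{0j}=c(y_j)P_{0j}$, while the range of $R_{0'j}(\hat y_j,y_j)$ lies along $|\!\uparrow\downarrow\rangle_{0'j}-q|\!\downarrow\uparrow\rangle_{0'j}$. So the range of $\mathcal F_j$ lies in $e\otimes\mathbb C^2$. The trace over the quotient vanishes, which proves (2.4).

Now take $q=w=1$ and $x=z$, and put $u=z-\theta_n$. With $\mathbf S=(\boldsymbol\sigma_0+\boldsymbol\sigma_{0'})/2$,
$$
\mathcal F_n=(u+iP_{0n})(u-i+iP_{0'n})=u\,(u+i\,\mathbf S\cdot\boldsymbol\sigma_n)+(1-P_{00'})P_{0n}.
$$
The last term vanishes on the quotient, which carries spin 1. This proves (2.5).

## B Size of the numbers

Let $q,\nu\ge1$ and $x\ge0$ be integers not exceeding $2MN+1$. The nodes lie in $q^{-2}\mathbb Z[i]$ and have modulus $(MN)^{O(1)}$.

Consider the coefficients $q^{K-M}g_j$, $q^{2K-M}$ and $q^{K-M}/(\xi'_j-\xi_k)$ of the recursion, together with the coefficients $q^{M-K}p_\epsilon(x)$, $q^Kp_\epsilon(x)$ and $p_\epsilon(x)/(x-\xi_j)$ of (3.3). Each is a product of $O(M)$ factors. Every factor is $q^{\pm1}$, a difference of two nodes or its inverse, or $x$ minus a node.

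There are only $O(M^2)$ differences of nodes, and they do not depend on $\epsilon$. So there is a positive integer $D$, independent of $\epsilon$ and with $\log D\le(MN)^{O(1)}$, such that all these coefficients lie in $D^{-1}\mathbb Z[i]$ and have modulus at most $D$. Induction in (3.2) gives, for $n\le N$,
$$
D^{2n-1}r_{j,n}\in\mathbb Z[i],\qquad |r_{j,n}|\le(MND)^{2n-1}.
$$
The coefficients of $t_\epsilon^N$ up to order $N$ therefore have polynomial bit length, with the common denominator $D^{2N^2}$. Summing over $\epsilon$ adds at most $M$ bits to the numerators. The remaining sums in (3.4) have polynomially many terms.
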